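\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\smallskip\noindent{\it Proof.}\hskip \labelsep}{\hfill$\Box$\par\medskip}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\a{\alpha}
\def\be{\beta}
\def\ve{\varepsilon}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}}

\begin{document}
\title{The space of doubly periodic minimal surfaces with parallel ends: Higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\sc Abstract.} {\footnotesize We look for properly embedded minimal surfaces with parallel ends in a flat manifold $\T\times\R$, prescribing the topology, the torus $\T$, and the direction and slope of the ends. When $\T$ is rectangular and the ends are parallel to one of its sides, we prove that every genus $g\geq1$ and every number of ends $4k$ occur. For genus two and four ends we solve the problem in every torus, and show that the algebraic number of centrally symmetric solutions is three. The only data left out are those in which the ends are orthogonal to $\T$ and the lattice satisfies an explicit commensurability relation. We also find embedded examples of genus two which are degenerate.}

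\section{Introduction}
Scherk's surface~\cite{sche} is the oldest example of a {\it doubly periodic minimal surface}, that is, a nonflat properly embedded minimal surface\footnote{Surfaces are connected and orientable unless the context says otherwise.} in $\R^3$ invariant under a lattice of rank two. We will work with the quotient of such a surface, which lies in $\T\times\R$ for a flat torus $\T$. Meeks and Rosenberg~\cite{mr1} proved that a quotient of finite topology has finite total curvature, and that its ends are asymptotic to flat annuli. Unless the lattice satisfies a commensurability relation, all these annuli are parallel. If they are parallel, then the genus is at least one and the number of ends is a multiple of four. Lazard-Holly and Meeks~\cite{lhm} settled the case of genus zero, where only Scherk's surfaces appear.

We normalize surfaces with parallel ends so that the ends are horizontal and have period $H=(0,2\pi,0)$. The lattice is generated by $H$ and a vector $T$ in
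\[
\Lambda=\{(T_1,T_2,T_3)\in\R^3\ |\ T_3>0\}.
\]
Up to similarity, giving $T$ amounts to giving the torus $\T$, the closed geodesic to which the ends are parallel, and the angle between the ends and $\T$. Let $\cM(g,k,T)$ be the set of properly embedded minimal surfaces in $Y_T=\R^3/\langle H,T\rangle$ with genus $g\geq 1$ and $4k$ horizontal ends, up to translations. The basic existence problem is to decide when $\cM(g,k,T)$ is nonempty.

In genus one the answer is complete. P\'erez, Rodr\'\i guez and Traizet~\cite{prt} showed that all solutions cover the standard examples, a family which extends those of Karcher~\cite{ka} and of Meeks and Rosenberg. Rodr\'\i guez~\cite{ro} proved that this family is self-conjugate, and that a flux map identifies it with the complement of an arc in a $3$-manifold. Conjugation exchanges fluxes and periods, so her theorem solves the problem for all $T$ outside a one-dimensional set.

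Much less is known in higher genus. Wei~\cite{wei} and Rossman, Thayer and Wohlgemuth~\cite{rtw} added handles to the most symmetric standard examples, and Mazet and Traizet~\cite{mt} added many handles far from each other. In these constructions the lattice is an outcome of the period problem. Connor and Weber~\cite{cw} obtained $3$-parameter families of arbitrary genus by a perturbation argument, which requires $T_3$ to be small. See~\cite{cf} for a recent account of the examples.

The results of this paper hold without any smallness assumption on $T$. We only have to avoid the set
\[
\cE_k=\left\{T\in\Lambda\ \left|\ T_1=0\mbox{ and }\frac{4\pi k}{|v|}\in\Z\mbox{ for some }v\in\langle H,T\rangle-\Z H\right.\right\},
\]
where surfaces with nonparallel ends may appear as limits. It is a locally finite union of arcs, and it meets the plane $\{T_2=0\}$ in a discrete subset of $\Lambda$. Our first theorem says that in a rectangular torus every topological type allowed by~\cite{mr1} occurs, with prescribed slope of the ends.

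\begin{theorem}
\label{thm1}
Let $g\geq1$ and $k\geq1$. If $T\in\Lambda-\cE_k$ is orthogonal to $H$, then $\cM(g,k,T)$ is nonempty.
\end{theorem}

For $k=1$ the surfaces we find have no orientation preserving translation in $Y_T$, so they do not arise as coverings of orientable examples of lower genus. In genus two, the restriction on the lattice can be removed.

Following~\cite{ht,ro}, we call a surface {\it nondegenerate} if all its bounded Jacobi functions come from translations.

\begin{theorem}
\label{thm2}
For every $T\in\Lambda-\cE_1$, the set $\cM(2,1,T)$ contains a centrally symmetric surface. Counted with sign and multiplicity, there are three such surfaces. In particular, there are at least three whenever all of them are nondegenerate.
\end{theorem}

Hauswirth and Traizet~\cite{ht} proved that the moduli space is a real analytic manifold around any nondegenerate surface, and all the standard examples are nondegenerate~\cite{ro}. The latter property is lost in the next genus.

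\begin{theorem}
\label{thm3}
There exist degenerate properly embedded doubly periodic minimal surfaces with genus two and four parallel ends.
\end{theorem}

We do not obtain a classification in genus two, and for general $g$ and $k$ we leave open the existence problem in nonrectangular tori.

The proofs use two spaces $\cB$ and $\cC$ of symmetric surfaces, one for each of the first two theorems, and the {\it period map} $P$ which sends a surface to its vector $T$. We establish the following statements:
\begin{enumerate}
\item The fibers of $P$ are isolated sets of zeros of a $1$-form on a finite dimensional manifold.
\item $P$ is proper outside $\cE_k$. Hence it has an integer degree.
\item When $T_3\to0$, all surfaces in $\cB$ or $\cC$ converge to balanced configurations of catenoidal necks.
\item These configurations can be listed, and they all contribute to the degree with the same sign.
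\end{enumerate}
The scheme comes from~\cite{mpr,prt,ro}, where it relies on the openness of the flux map. We replace openness by a degree, in the spirit of White~\cite{wh2}. The $1$-form is the Hopf differential, as in Ejiri's work on flat tori~\cite{ej}. Our compactness arguments are modeled on those of Ros~\cite{ros}. The method of opening nodes and the balancing condition are due to Traizet~\cite{tr1,tr2}, and the balance equations of our setting were derived and studied in~\cite{cw}. The main point here is to single out spaces in which every degeneration can be identified, for all values of $T$.

The paper is organized according to the list above. Section~\ref{secP} introduces the period map, and Section~\ref{secproper} shows that it is proper. In Section~\ref{seclimit} we determine the limits with $T_3\to0$, and in Section~\ref{secindex} we compute the contribution of each one. The three theorems are deduced in Section~\ref{secdegree}.

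\section{The period map}
\label{secP}
We begin with some known facts about a surface $M\in\cM(g,k,T)$, see~\cite{mr1,prt}. Its lift to $\R^3$ is connected~\cite{hm}, so $M$ separates $Y_T$ into two sides and the height $x_3:M\to\R/T_3\Z$ is onto. The Gauss map $N$ extends to the conformal compactification $\overline M$, with degree
\[
d=g-1+2k\geq2 .
\]
There are $2k$ {\it right} ends, on which $x_1\to+\infty$, and $2k$ {\it left} ends. By the maximum principle at infinity~\cite{mr2}, the right ends have distinct limit heights in $\R/T_3\Z$, and so do the left ends. Let $z$ be the coordinate in the direction of $(T_3,0,-T_1)$. It is a proper harmonic function on $M$, and the flux of $M$ along any of its levels is
\begin{equation}
\label{eqflux}
4\pi k\,e_1 .
\end{equation}

A {\it marking} of $M$ is a choice of the unit normal $N$ and of a right end at which $N=e_3$.

\begin{definition}
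{\rm Fix $g$ and $k$. Let $\cB$ be the space of marked surfaces $M\in\cM(g,k,T)$, where $T\in\Lambda$ and $T_2=0$, such that after a translation:
\begin{itemize}
\item $M$ is invariant under the reflection $x_2\mapsto-x_2$;
\item $N_2>0$ on $M\cap\{0<x_2<\pi\}$;
\item $M\cap\{x_2=\pi\}$ has no compact component.
\end{itemize}
Let $\cC$ be the space of marked surfaces in $\cM(2,1,T)$, $T\in\Lambda$, which are invariant under a central symmetry of $Y_T$. On both spaces, the {\it period map} is $P(M)=T$.}
\end{definition}

\begin{lemma}
\label{lemsym}
\begin{enumerate}
\item Suppose $M$ is invariant under $x_2\mapsto-x_2$, and let $M^+$ be the closure of $M\cap\{0<x_2<\pi\}$ in $\overline M$. Then $N_2>0$ inside $M^+$ if and only if $N$ omits $-e_2$ on $M^+$. In that case $N$ is unbranched along $\partial M^+$.
\item A central symmetry of $M\in\cC$ preserves both sides of $M$.
\item No nontrivial translation of $Y_T$ preserves a marked surface in $\cB$ or $\cC$.
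\end{enumerate}
\end{lemma}
\begin{proof}
$M$ is orthogonal to its planes of symmetry, so $N_2=0$ on $\partial M^+$. The equivalence in item~1 follows by applying the maximum principle to the stereographic projection of $N$ from $-e_2$. At a branch point in $\partial M^+$, the function $N_2$ would change sign in $M^+$.

A central symmetry which exchanges the sides preserves $N$. This forces $d$ to be even, whereas $d=3$ on $\cC$.

The translations in item~3 form a finite group and preserve $N$. On $\cC$ the order of this group divides $3$, and the quotient surface has a Gauss map of degree at least two. Thus the group is trivial. On $\cB$, a translation of finite order that preserves an end is parallel to $H$. If it were nontrivial, its composition with $x_2\mapsto -x_2$ would give a plane of symmetry in $\{0<x_2<\pi\}$, on which $N_2=0$.
\end{proof}

A surface in $\cB$ or $\cC$ determines the following data:
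\begin{itemize}
\item a closed Riemann surface with $2k$ left and $2k$ right punctures, one of them distinguished;
\item the antiholomorphic involution induced by the symmetry;
\item a homomorphism $\kappa=(\kappa_1,\kappa_2):H_1(M,\Z)\to\Z^2$, such that the period along $\gamma$ is $\kappa_1(\gamma)H+\kappa_2(\gamma)T$.
\end{itemize}
Let $\cW$ be the space of isomorphism classes of data with these topological types. Given a point of $\cW$ and a value of $T$, there is a unique triple $\Phi$ of meromorphic differentials with at most simple poles at the punctures, real periods $\kappa_1H+\kappa_2T$, and fluxes $\pm2\pi e_1$ at the right and left punctures. The map $\Re\int\Phi$ is harmonic and equivariant. The residues of $\Phi$ are null vectors, so its Hopf differential $\frac14\Phi\cdot\Phi$ has at most simple poles. Hence it is a cotangent vector to the Teichm\"uller space of the punctured surface, invariant under the involution.

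An automorphism of the data preserves $\Phi$, so on a minimal surface it acts as a translation. By Lemma~\ref{lemsym}, the data of our surfaces have no automorphisms, and we discard from $\cW$ the points that have any. Then $\cW$ is a manifold, locally the fixed set of an involution of Teichm\"uller space. The Hopf differential defines a $1$-form $\omega_T$ on $\cW$ which depends smoothly on $T$, and it vanishes exactly when $\Re\int\Phi$ is conformal.

The spaces $\cB$ and $\cC$ are open subsets of the zero set of this family of $1$-forms. Indeed, a zero close to an embedded surface is embedded on compact sets, and its ends are graphs at distinct heights. The two additional conditions defining $\cB$ are open and closed, the first one by Lemma~\ref{lemsym}.

Therefore, if $P^{-1}(T)$ is compact, the total Poincar\'e--Hopf index of $\omega_T$ around it is well defined; no orientation of $\cW$ is needed for this. If $P$ is proper over a connected open set of parameters, this integer does not depend on $T$ in that set, and we call it the {\it degree} of $P$. If the degree is not zero, then $P$ is onto.

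\begin{lemma}
\label{lemnondeg}
A nondegenerate surface is a nondegenerate zero of $\omega_T$.
\end{lemma}
\begin{proof}
Represent a vector in the kernel of the derivative of $\omega_T$ by a path of conformal structures which is constant near the punctures. The corresponding harmonic maps are conformal to first order, and their variation field is bounded. Its normal part is thus a bounded Jacobi function. After subtracting a translation, the field is bounded and tangent. So the conformal structure varies by a Lie derivative along a vector field that vanishes at the punctures, and the original vector is zero.
\end{proof}

\section{The period map is proper}
\label{secproper}
We will use the following compactness theorem. Consider properly embedded minimal surfaces with uniformly bounded total curvature, in pointed flat manifolds that converge to $\R^3$ or to some $\T\times\R$. A subsequence converges to a minimal lamination, smoothly outside a finite set and wherever the multiplicity is one~\cite{wh1,ckm}. Either all leaves are flat, or the limit is a single properly embedded surface of finite total curvature and the convergence is smooth with multiplicity one. This alternative holds because a nonflat leaf has bounded curvature, hence is proper~\cite{mr3}. It is then the only leaf~\cite{hm}, and a higher multiplicity would make it stable.

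Given a sequence $M_j\in\cM(g,k,T_j)$, a nonflat limit of translations of the $M_j$ is called a {\it block}. A nonflat limit in $\R^3$ after dilations with factors tending to infinity is called a {\it bubble}. Blocks and bubbles are the {\it pieces} of the sequence. From now on we pass to subsequences without mention.

\begin{lemma}
\label{lempieces}
Suppose $T_j\to T$, where either $T\in\Lambda-\cE_k$, or $T_3=0$ and $T_1\neq0$. Then the sequence has finitely many pieces, and the degrees of their Gauss maps add up to $d$. Each block has $4k$ horizontal ends and each bubble has horizontal ends. If we remove from $M_j$ large enough compact parts of the pieces, then for large $j$ the Gauss map on the remainder is as close as we wish to $\pm e_3$. If $T_3=0$, there are no blocks.
\end{lemma}
\begin{proof}
Choose a closed disk $\Delta$ in the sphere, with center $\xi$, that avoids $\pm e_3$, the directions $\pm\nabla z$ and the limits of the branch values of the Gauss maps. Then $N^{-1}(\Delta)$ consists of $d$ disks. On each one we take the stereographic projection $u$ of $N$ as a coordinate. The metric is $\frac12|q|(1+|u|^2)|du|$, where $q=\Phi_3/(u\,du)$ is holomorphic without zeros. As $q$ is a meromorphic function of bounded degree on $\overline M_j$, its valence is bounded. Functions of bounded valence without zeros satisfy a Harnack inequality~\cite[Theorem 5.1]{hay}. After shrinking $\Delta$, the modulus $|q|$ is therefore comparable on each disk to its value $\lambda_j$ at the center.

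If $\lambda_j\to\infty$, the level curve of $z$ through the center has an arbitrarily long arc on which $|\nabla z|$ is bounded below, which contradicts~(\ref{eqflux}). Hence each of the $d$ disks lies in a block or, if $\lambda_j\to0$, in a bubble. Compact parts of different pieces are eventually disjoint, since the convergence to each piece is smooth. By the total curvature bound their degrees add up to at most $d$. The pieces contain all the $d$ preimages of $\xi$, so the sum is $d$.

A block has flux~(\ref{eqflux}) along the levels of $z$. If $T_3=0$ this flux has no component along $\nabla z$, which is absurd. Otherwise, suppose that on one side the block has $k'$ ends, with period $v$ and unit conormal $e\perp v$ pointing towards increasing $z$. Then $k'|v|e=4\pi k e_1$. Thus $e=e_1$ and $v\perp e_1$. As $T\notin\cE_k$, we get $v=\pm H$ and $k'=2k$.

The normals at the ends of each piece thus form one antipodal pair. Take small disks around all these normals. A value outside them is taken $d$ times in large compact parts of the pieces. Hence $N$ sends each component of the remainder into a single one of the disks. Since $M_j$ is connected, all pieces have the same antipodal pair, and the ends of $M_j$ show that it is $\pm e_3$.
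\end{proof}

Pieces may drift apart in the direction of $z$. The next lemma says that the sheets which join them cannot change their height on the way.

\begin{lemma}
\label{lemcyl}
Let $A_1,\ldots,A_{2k}$ be disjoint annuli in $M\in\cM(g,k,T)$ with period $\pm H$, whose union separates the left ends from the right ends. Write $A_l=\{0\leq\Re\zeta\leq D_l\}/2\pi i\Z$, and assume that $1\leq D\leq D_l\leq CD$ and that $\Phi/d\zeta$ stays within $\delta$ of a constant on $A_l$. Then the vertical flux of $A_l$ is $O(\delta e^{-D/2})$. For $R\geq1$, the oscillation of $x_3$ on $\{R\leq\Re\zeta\leq D_l-R\}$ is $O(\delta e^{-R}+\delta De^{-D/2})$.
\end{lemma}
\begin{proof}
Let $F_l$ be the flux of $A_l$ towards the right. The mean value of $\Phi/d\zeta$ is $\Phi_l=\pm(H\pm iF_l)/2\pi i$, and the remaining Fourier modes decay like $\delta e^{-r}$ at distance $r$ from $\partial A_l$. Averaging the equation $\Phi\cdot\Phi=0$ on the middle circle gives $\Phi_l\cdot\Phi_l=O(\delta^2e^{-D})$. Its real part says that $|F_l|^2=4\pi^2+O(\delta^2e^{-D})$. Since $\sum F_l=4\pi ke_1$,
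\[
\sum_l|F_l-2\pi e_1|^2=\sum_l\left(|F_l|^2-4\pi^2\right)=O(\delta^2e^{-D}).
\]
This bounds the vertical flux, and hence the third component of $\Phi_l$. The last assertion follows by integration.
\end{proof}

On an end the vertical flux is zero, so the oscillation there is $O(\delta e^{-R})$.

\begin{proposition}
\label{propproper}
The period map of $\cB$ is proper over $(\Lambda-\cE_k)\cap\{T_2=0\}$. The period map of $\cC$ is proper over $\Lambda-\cE_1$.
\end{proposition}
\begin{proof}
Take surfaces $M_j$ with $T_j\to T\in\Lambda-\cE_k$. Collect their pieces into groups, two pieces being in the same group if their values of $z$ stay at bounded distance. A group that contains a block has no other piece.

Away from the pieces, $N$ is close to $\pm e_3$. The levels of $z$ there have bounded length by~(\ref{eqflux}), so they are close to geodesics parallel to $H$, and~(\ref{eqflux}) shows that they have $2k$ components. Hence between consecutive groups, and beyond the outermost ones, $M_j$ consists of $2k$ almost horizontal annuli. Lemma~\ref{lemcyl} applies with $\delta$ bounded, so the height of each annulus is asymptotically constant.

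Suppose a group contains a bubble. Around it the $M_j$ converge to $2k$ horizontal cylinders, at least two of which coincide. Then two of the annuli leaving the group on either side have the same limit height. The next group cannot be a block, because the ends of a block on one side have distinct heights. By induction there are no blocks. But then $x_3(M_j)$ lies in a small neigh\-bor\-hood of a finite subset of $\R/T_3\Z$, although $x_3$ is onto. So all pieces are blocks.

In $\cC$ there is only one block, since each has degree at least two and $d=3$. In $\cB$, each block is symmetric and has $N_2>0$ in $\{0<x_2<\pi\}$. By Lemma~\ref{lemsym}, its section by $\{x_2=\pi\}$ consists of properly embedded curves with nonvanishing curvature. A noncompact component is therefore convex, and so it joins two left ends or two right ends. Suppose there were two consecutive blocks. The $2k$ arcs of $M_j\cap\{x_2=\pi\}$ that run between them would be joined in pairs inside both blocks. They would form closed curves, contrary to the definition of $\cB$.

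Thus there is a single block, of degree $d$. It lies in $\cM(g,k,T)$, and outside a compact set $M_j$ consists of $4k$ almost horizontal ends. The data of $M_j$ converge in $\cW$ to those of the block, which belongs to the same space $\cB$ or $\cC$.
\end{proof}

Both parameter sets in Proposition~\ref{propproper} are connected. So $P$ has a degree on $\cB$ and on $\cC$, and we may compute it with $T_1\neq0$ and $T_3$ small.

\section{Limits with small vertical period}
\label{seclimit}
We identify horizontal vectors with complex numbers, so that $H=2\pi i$. Put $X=x_1+ix_2$, $T_h=T_1+iT_2$ and
\[
G(w)=\log\left|2\sinh\frac w2\right|,\qquad K(w)=2\partial_wG=\frac12\coth\frac w2 .
\]
A {\it configuration} is a sequence of finite sets $I_l\subset\C/2\pi i\Z$, $l\in\Z$, with $n_l\geq1$ points each, such that $I_{l+2k}=I_l+T_h$ and $I_l\cap I_{l+1}=\emptyset$. We think of $p_\a\in I_l$ as the position of a neck $\a$ in the gap between two sheets $S_l$ and $S_{l+1}$, and we give it the weight $\hat c_\a=1/n_l$. The necks touching $S_l$ form the set $J_l=I_{l-1}\cup I_l$. When working on $S_l$, we put $s_\a=1$ for $\a\in I_{l-1}$ and $s_\a=-1$ for $\a\in I_l$. The configuration is {\it balanced} if it is a critical point of
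\[
W=\sum_{l=0}^{2k-1}\ \sum_{\{\a,\be\}\subset J_l}s_\a s_\be\,\hat c_\a\hat c_\be\,G(p_\a-p_\be),
\]
where the inner sum runs over unordered pairs of distinct necks.

We say that a configuration is {\it admissible} for $\cB$ if it has $d$ necks per period, $I_l\subset\R$ for even $l$, and $I_l$ is a single point of $\R+i\pi$ for odd $l$. It is admissible for $\cC$ if $k=1$ and, for $l=0$ or $l=1$,
\[
I_{l\pm1}=\{\pm T_h/2\},\qquad I_l=\{0,i\pi\}\quad\mbox{or}\quad I_l=\{y,-y\}\mbox{ with }y\neq-y .
\]

\begin{proposition}
\label{proplimit}
Let $M_j$ be a sequence in $\cB$ or in $\cC$ whose periods converge to $(T_h,0)$, with $T_1\neq0$. Then a subsequence consists of $2k$ almost horizontal sheets joined by $d$ catenoidal necks. After translations, the positions of the necks converge to an admissible balanced configuration. The compactifications $\overline M_j$ converge to the nodal curve made of $2k$ spheres attached at these points.
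\end{proposition}
\begin{proof}
{\it Step 1. All pieces are catenoids.} By Lemma~\ref{lempieces} they are bubbles. Consider first $\cB$. The Gauss map of a bubble is onto, so $N_2$ changes sign on it, and the bubble inherits one of the planes of symmetry. On each side of this plane $N_2$ has a constant sign. As in Lemma~\ref{lemsym}, $N$ is unbranched at the ends, so these are catenoidal. On an end with logarithmic growth $a$ and normal $\pm e_3$ we have $N_2\sim\mp ax_2/|X|^2$. Consecutive ends have opposite normals, hence growths of opposite signs. But the growths are monotone, by embeddedness. So there are two ends, and the bubble is a catenoid~\cite{sc}.

Now consider $\cC$. A bubble other than a catenoid has $r\geq3$ ends~\cite{sc} and genus $g'\geq1$~\cite{lr}. Its degree $g'+r-1$ is at most $3$, so $r=3$ and it is the only piece. It therefore inherits a central symmetry which preserves its sides. This is impossible, since with three ends the regions above and below the surface lie on different sides.

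\smallskip
{\it Step 2. The sheets.} Let $2\pi c_\a>0$ be the vertical flux through the neck $\a$, so that $c_\a$ is asymptotically its waist radius, and let $p_\a$ be the position of its axis. Fix $R$ large. Remove from each neck the part within distance $Rc_\a$ of its axis, and fill in the holes with almost horizontal disks. We obtain disjoint complete surfaces, each of which lifts to entire graphs of small slope. Each is either a compact torus or a cylinder with period $H$ that goes from $z=-\infty$ to $z=+\infty$. A torus would meet such a cylinder, so there are exactly $2k$ cylinders.

In $\R^3/H$ they lift to an ordered sequence of graphs $S_l$, $l\in\Z$, with $S_{l+2k}=S_l+T$ and the marked end in $S_0$. Necks join consecutive sheets, and every gap contains a neck. Since the ends are horizontal, the sum of the $c_\a$ over a gap is a number $\ve\to0$ that does not depend on the gap.

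In $\cB$, the normal points away from the axis on the necks of even gaps, and towards the axis on those of odd gaps. As $N_2>0$ on $M^+$, the former are centered on $\{x_2=0\}$ and the latter on $\{x_2=\pi\}$. Two consecutive necks in an odd gap would produce a closed curve in $\{x_2=\pi\}$, so each odd gap has one neck.

In $\cC$, one gap has two necks and the other has one. After a translation, the symmetry acts on the horizontal coordinate as $X\mapsto-X$ and preserves a gap with two necks. The necks of the two adjacent gaps then tend to $\pm T_h/2$. There are two cases. In the {\it fixed case} both necks are invariant, and they tend to $0$ and $i\pi$. In the {\it exchanged case} they are symmetric to each other, and $c_\a=\ve/2$ for both.

\smallskip
{\it Step 3. Expansions on a sheet.} Let $\zeta\in\C/2\pi i\Z$ be a conformal coordinate on $S_l$. The correspondence between $\zeta$ and $X$ is uniformly quasiconformal. Hence the hole of a neck $\a\in J_l$ lies between two disks with a common center $a_\a$ and radii comparable to some $r_\a$, and $|a_\a-a_\be|/r_\a\to\infty$ for $\be\neq\a$. Outside the holes, the functions $e=\partial_\zeta X$ and $f=2\partial_\zeta x_3$ are holomorphic, and they tend to $1$ and $0$ at both ends. On a circle of radius comparable to $r_\a$ around the hole, both are $O(c_\a/r_\a)$. The Cauchy formula with kernel $K$ gives
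\begin{align}
e&=1+\sum_{\a\in J_l}O\left(c_\a+\frac{c_\a}{|\zeta-a_\a|}\right),\label{eqe}\\
f&=\sum_{\a\in J_l}s_\a c_\a K(\zeta-a_\a)+\sum_{\a\in J_l}O\big(c_\a r_\a|K'(\zeta-a_\a)|\big).\label{eqf}
\end{align}
The function $(\zeta-a_\a)/r_\a$ converges to a conformal coordinate on an end of the catenoid. So $er_\a/c_\a$ converges to a function with a finite nonzero value at infinity. Comparing with~(\ref{eqe}) for a neck that maximizes $c_\a/r_\a$, we see that all these ratios are bounded. The same comparison then shows that $r_\a$ is comparable to $c_\a$ for every $\a$. In particular $\zeta\mapsto X$ is uniformly bi-Lipschitz, and its differential tends to the identity at distances much larger than $\ve$ from the necks.

\smallskip
{\it Step 4. The necks have comparable sizes and stay at bounded distance.} Call a neck {\it light} if $c_\a/\ve\to0$, and {\it heavy} otherwise. Suppose that the necks of one period are split by an interval of values of $x_1$ of length $D\to\infty$. By~(\ref{eqe}) and~(\ref{eqf}), Lemma~\ref{lemcyl} applies over this interval with $\delta=O(\ve)$. Let $\sigma_l$ be the sum of the $c_\a$ over the necks of $I_l$ to the left of the interval. The vertical flux of $S_l$ across the interval is $\pm2\pi(\sigma_{l-1}-\sigma_l)$, so all the $\sigma_l$ agree up to $o(\ve)$. Some gap has only one neck, and there $\sigma_l$ is $0$ or $\ve$. Hence all necks on one of the two sides are light. It is thus enough to prove that light necks do not exist. This is clear in the exchanged case.

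Lemma~\ref{lemcyl} also shows that the heights of the sheets vary by $O(\ve)$ over such intervals. Together with~(\ref{eqf}), this gives constants $h_l$ such that the height of $S_l$ outside the holes is
\[
h_l+\sum_{\a\in J_l}s_\a c_\a\log\min(|X-p_\a|,1)+O(\ve).
\]
In $\cB$ and in the fixed case, necks of adjacent gaps stay apart. Put $d_{\a\a}=c_\a$, and $d_{\a\be}=\min(|p_\a-p_\be|,1)$ for $\a\neq\be$. Comparing the heights of $S_l$ and $S_{l+1}$ at a neck $\a\in I_l$, we get
\begin{equation}
\label{eqmatch}
h_{l+1}-h_l=-2\sum_{\gamma\in I_l}c_\gamma\log d_{\a\gamma}+O(\ve).
\end{equation}
Suppose $\a$ is light. Let $\be\in I_l$ be a heavy neck that minimizes $r=d_{\a\be}$. Then $r/\ve\to\infty$, and~(\ref{eqmatch}) gives
\[
\sum_{\gamma\in I_l}c_\gamma\log\frac{d_{\be\gamma}}{d_{\a\gamma}}=O(\ve).
\]
The term $\gamma=\be$ equals $-c_\be\log(r/c_\be)$. Any other term is at most $c_\gamma\log(1+r/d_{\a\gamma})$. This is $O(\ve)$ if $\gamma$ is heavy, because then $d_{\a\gamma}\geq r$. It is $o(\ve\log(r/\ve))$ if $\gamma$ is light, because $d_{\a\gamma}\geq c_\gamma$. So the term $\gamma=\be$ dominates, a contradiction.

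\smallskip
{\it Step 5. The necks do not collide, and the limit is balanced.} Let $r$ be now the least distance between two necks touching a common sheet; again $r/\ve\to\infty$. Up to a sign that depends only on the choice of conormal, the horizontal flux of a minimal graph over a circle is
\[
\frac i2\,\overline{\oint(2\partial_Xx_3)^2\,dX}+O\left(\oint|\nabla x_3|^4\,|dX|\right).
\]
For a neck $\a\in I_l$, consider the two curves of $S_l$ and $S_{l+1}$ over the circle $|X-p_\a|=r/3$. They bound an annulus in $M_j$, so their fluxes cancel.

Suppose $r\to0$, and dilate by $1/r$ around a closest pair of necks. The necks that remain at bounded distance converge to points $q_\be$. By~(\ref{eqf}) and the residue theorem,
\[
\sum_{\be\in I_l-\{\a\}}\frac{2\lim(c_\be/\ve)}{q_\a-q_\be}-\sum_{\be\in I_{l\pm1}}\frac{\lim(c_\be/\ve)}{q_\a-q_\be}=0 ,
\]
where only those necks are included. In $\cB$ the second sum is empty, and the points of the first sum are real. The equation fails for the leftmost point. In $\cC$ we must be in the exchanged case. Since $T_1\neq0$, the neck at $y$ can approach only one of the necks at $-y$, $T_h/2$ and $-T_h/2$. Its equation has a single term, and fails again.

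Therefore the positions converge to an admissible configuration. We have $c_\a/\ve\to\hat c_\a$, by~(\ref{eqmatch}) or by symmetry. The same flux computation, now without dilating and with $K(w)$ in place of $1/w$, gives $\partial W/\partial p_\a=0$. The convergence to the nodal curve follows from Step~3.
\end{proof}

\section{The surfaces near a balanced configuration}
\label{secindex}
\begin{proposition}
\label{propindex}
Let $p^0$ be an admissible balanced configuration, with $T_1\neq0$. Assume that it is a nondegenerate critical point, of Morse index $\mu$, of the restriction of $W$ to admissible configurations modulo translations. Let $\nu$ be the number of orbits of the symmetry on the $d$ necks. For $T=(T_h,t)$ with $t>0$ small, the total index of the surfaces of $P^{-1}(T)$ close to $p^0$ is $(-1)^{\mu+\nu}$.
\end{proposition}
Here closeness refers to the convergence in Proposition~\ref{proplimit}.

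\begin{proof}
{\it Coordinates on $\cW$.} We first ignore the symmetry. All data below are periodic under $l\mapsto l+2k$, which adds $T_h$ to positions and $t$ to heights. Let $V\subset\C^d$ be the space of vectors $(m_\a)$ whose sum over $I_l$ does not depend on $l$. Its complex dimension is $g$. Take a configuration $p$ near $p^0$ modulo translations, a small $m\in V$, and small $\tau_\a\in\C^*$. Put $a_\a=p_\a-m_\a/2$ and $b_\a=p_\a+m_\a/2$. Take a copy $S_l$ of $\C/2\pi i\Z$ for each $l$. For $\a\in I_l$, glue neighborhoods of $a_\a\in S_l$ and $b_\a\in S_{l+1}$ by
\[
(w-a_\a)\,\overline{(w'-b_\a)}=\tau_\a ,
\]
where $w,w'$ are the coordinates on the two sheets. The homomorphism $\kappa$ is the monodromy of these coordinates. The $3g-3+4k$ complex parameters $(p,m,\tau)$ are the usual plumbing coordinates around the nodal curve~\cite{ma}. That curve has no automorphisms preserving $\kappa$ and the marked end, because some gap has only one neck.

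The chart on $\cW$ is the fixed set of the symmetry in these coordinates. For $\cB$, this means that $p$ is admissible and $m,\tau$ are real. For $\cC$, it means that $p$ is admissible, $m_{\a'}=m_\a$ and $\tau_{\a'}=\overline{\tau_\a}$, where $\a'$ is the neck symmetric to $\a$.

Let $(X,x_3)$ be the harmonic map, and on each sheet put
\[
Q=\partial_wX\,\partial_w\overline X+(\partial_wx_3)^2 .
\]
The pairing of a quadratic differential with a variation of the gluing maps is a sum of contour integrals, see~\cite{ma}. Up to a universal factor, which we absorb in the definition of $\omega_T$, it reads
\begin{equation}
\label{eqomega}
\omega_T=\Re\sum_\a\left(A_\a\,da_\a+B_\a\,db_\a+C_\a\,\frac{d\tau_\a}{\tau_\a}\right).
\end{equation}
Here $A_\a$ and $C_\a$ are the coefficients of $(w-a_\a)^{-1}$ and $(w-a_\a)^{-2}$ in the Laurent series of $Q$ on the lower sheet, and $B_\a$ is the coefficient of $(w'-b_\a)^{-1}$ on the upper sheet.

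\smallskip
{\it Expansion of the harmonic map.} Expand $X$ and $x_3$ in Fourier series on each neck. Let $\rho_\a\in\C$ and $c_\a\in\R$ be their coefficients of $\log|w'-b_\a|$. Since $X-w$ and $x_3$ are bounded at the ends, both $\rho$ and $c$ lie in $V$. A mode of order $n\geq1$ that decays as we move from the neck into one sheet is the transform, by the gluing map, of the regular mode of order $n$ on the other sheet. So it carries a factor $|\tau_\a|^n$. The largest one comes from the term $w'$ in $X$, which becomes $b_\a+\overline{\tau_\a/(w-a_\a)}$ on the lower sheet. Put $\eta=|\rho|+|\tau|+|c|^2$. Outside fixed small disks, on $S_l$ we get as $\eta,m\to0$
\begin{align*}
X&=w+\xi_l+\sum_{\a\in J_l}\left(s_\a\rho_\a G(w-p_\a)+\overline{\tau_\a^*K(w-p_\a)}\right)+o(\eta),\\
x_3&=h_l+\sum_{\a\in J_l}s_\a c_\a G(w-p_\a)+o(|c|).
\end{align*}
Here $\xi_l,h_l$ are constants, and $\tau_\a^*$ is $\tau_\a$ on the lower sheet and $\overline{\tau_\a}$ on the upper one. Therefore
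\[
Q=\sum_{\a\in J_l}\left(\tfrac12s_\a\overline{\rho_\a}K(w-p_\a)+\tau_\a^*K'(w-p_\a)\right)+\tfrac14\Big(\sum_{\a\in J_l}s_\a c_\a K(w-p_\a)\Big)^2+o(\eta).
\]
Up to errors $o(\eta)$, for $\a\in I_l$ this gives
\begin{align}
C_\a&=\tfrac14c_\a^2-\tau_\a,\qquad B_\a-A_\a=\overline{\rho_\a}+E_\a(p,c),\label{eqC}\\
A_\a+B_\a&=\tfrac12c_\a\Big(\sum_{\be\in I_l-\{\a\}}2c_\be K(p_\a-p_\be)-\sum_{\be\in I_{l\pm1}}c_\be K(p_\a-p_\be)\Big),\label{eqAB}
\end{align}
where $E_\a$ is smooth in $p$ and is a quadratic form in $c$. Comparing the mean values of $X$ and $x_3$ on the two boundary circles of a neck, we also obtain
\begin{align}
m_\a+\xi_{l+1}-\xi_l&=-\rho_\a\log|\tau_\a|+O(\eta),\label{eqm}\\
h_{l+1}-h_l&=-c_\a\log|\tau_\a|+O(|c|).\label{eqh}
\end{align}

\smallskip
{\it The index.} Define $\ve$ by $t=L\ve\sum_{l=0}^{2k-1}1/n_l$, where $L=-2\log\ve$. Rescale
\[
\tau=\ve^2\hat\tau,\qquad m=L\ve^2\hat m,
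\]
and let $(p,\hat m,\hat\tau)$ vary in a compact set on which $\hat\tau_\a\neq0$. Since $c\in V$ and $h_{2k}-h_0=t$, equation~(\ref{eqh}) gives $c=\ve(\hat c+o(1))$. The vector with entries $\xi_{l+1}-\xi_l$ is orthogonal to $V$. So projecting~(\ref{eqm}) onto $V$ gives $\rho=\ve^2(\hat m+o(1))$.

Multiplying groups of components of a $1$-form by positive constants does not change its index. After doing so,~(\ref{eqomega}),~(\ref{eqC}) and~(\ref{eqAB}) show that $\omega_T$ converges uniformly, as $t\to0$, to
\[
dW+\Re\sum_\a\left(\overline{\hat m_\a}+E_\a(p,\hat c)\right)d\hat m_\a+\Re\sum_\a\left(\tfrac14\hat c_\a^2-\hat\tau_\a\right)\frac{d\hat\tau_\a}{\hat\tau_\a}.
\]
This form has a unique zero with $p$ near $p^0$, and its derivative there is block triangular. On the fixed set of the symmetry, the block of $p$ has sign $(-1)^\mu$ and the block of $\hat m$ is positive definite. An invariant neck has a real parameter $\hat\tau_\a$, and contributes a factor $-1$. A pair of exchanged necks has one complex parameter, in which the form is the real part of a holomorphic form with a simple zero; it also contributes $-1$. Hence, for small $t$, the index of $\omega_T$ in a fixed small neighborhood $U$ of this zero is $(-1)^{\mu+\nu}$.

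Every surface close to $p^0$ lies in $U$. Indeed, by the proof of Proposition~\ref{proplimit} its coordinates satisfy $p\to p^0$ and $m,\eta\to0$, and the ratios of the $c_\a$ tend to those of the $\hat c_\a$. As $Q=0$,~(\ref{eqC}) gives $\tau_\a\sim c_\a^2/4$ and $\rho=O(|c|^2)$. Then~(\ref{eqh}) and~(\ref{eqm}) show that the rescaled coordinates stay in a compact set. So they converge to the zero of the limit form.

\smallskip
{\it Embeddedness.} It remains to check that every zero of $\omega_T$ in $U$ belongs to our space. On the lower half $|w-a_\a|\geq|\tau_\a|^{1/2}$ of a neck, the Fourier expansions give
\[
\partial_wX=1+o(1),\qquad x_3=\mbox{const}-c_\a\log|w-a_\a|+O(\ve|w-a_\a|),
\]
and similarly on the upper half. So the conformal map $(X,x_3)$ is an immersion, and after dilation by $1/\ve$ each neck converges to a catenoid. At distance more than $R\ve$ from the axes, with $R$ large, each sheet is a graph. At distance $r$ from the nearest neck of $I_l$, the sheet $S_{l+1}$ is higher than $S_l$ by at least a fixed positive multiple of $\ve\log(\min(r,1)/\ve)$; note that the necks of the adjacent gaps only increase this difference. Hence the surface is embedded, and this completes the proof for $\cC$.

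For $\cB$, the Gauss map has degree $d$, so it takes the value $-e_2$ once on each neck and nowhere else. By admissibility none of these points is in $M^+$, and Lemma~\ref{lemsym} gives $N_2>0$ there. Finally, there are no closed curves in $\{x_2=\pi\}$, because each odd gap has a single neck.
\end{proof}

\section{The degree of the period map (proofs of Theorems~\ref{thm1},~\ref{thm2} and~\ref{thm3})}
\label{secdegree}
\subsection{Rectangular lattices}
Theorem~\ref{thm1} is a consequence of the following statement.

\begin{proposition}
The period map of $\cB$ has degree $-\binom{g+k-2}{k-1}$.
\end{proposition}
\begin{proof}
Fix $T_h=T_1\neq0$. In an admissible configuration, the $k$ even gaps of a period contain $d-k=g+k-1$ necks. There are $\binom{g+k-2}{k-1}$ choices for the numbers $n_l\geq1$. Fix one of them, put $u_\a=\Re p_\a$, and list the necks of each gap in increasing order. The admissible configurations modulo translations then form an open convex set of dimension $d-1$. On it, $W$ is a combination with positive coefficients of the functions
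\[
\log\left|2\sinh\frac{u_\a-u_\be}2\right|\qquad\mbox{and}\qquad-\log\left(2\cosh\frac{u_\a-u_\be}2\right),
\]
for necks in the same gap and in adjacent gaps respectively. Both have negative second derivative in $u_\a-u_\be$, so the Hessian of $W$ is negative definite.

Clearly $W\to-\infty$ when two necks of a gap collide. To study $W$ at infinity, let $\sigma_l(u)$ be the total weight of the necks of $I_l$ with $u_\a<u$. The weights $s_\a\hat c_\a$ add up to zero on $J_l$, so
\[
\sum_{\{\a,\be\}\subset J_l}s_\a s_\be\,\hat c_\a\hat c_\be\,|u_\a-u_\be|=-\int_\R(\sigma_{l-1}-\sigma_l)^2\,du .
\]
Since $2|\sinh(u/2)|\leq e^{|u|/2}\leq2\cosh(u/2)$, we deduce that
\[
W\leq-\frac12\sum_{l=0}^{2k-1}\int_\R(\sigma_{l-1}-\sigma_l)^2\,du .
\]
One of $\sigma_{l-1},\sigma_l$ only takes the values $0$ and $1$. Hence $|\sigma_{l-1}-\sigma_l|\geq1/d$ between the leftmost and the rightmost necks of $J_l$, and $W\to-\infty$ as the configuration spreads out.

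So $W$ has exactly one critical point in this convex set, a nondegenerate maximum, which is balanced by symmetry. We have $\mu=d-1$ and $\nu=d$. By Propositions~\ref{proplimit} and~\ref{propindex}, each choice of the $n_l$ contributes $-1$ to the degree, and nothing else contributes.
\end{proof}

\subsection{Genus two}
Put $\theta=T_h/2$, with $\Re\theta\neq0$. Each surface in $\cC$ has two markings, and they correspond to the two choices of $l$ in the definition of admissibility. We fix $l$, that is, we count unmarked surfaces.

The configuration with $I_l=\{0,i\pi\}$ is balanced by symmetry, and it is isolated among admissible ones. For it $\mu=0$ and $\nu=3$, so it contributes $-1$.

The configuration with $I_l=\{y,-y\}$ is balanced when $K(2y)=K(y-\theta)+K(y+\theta)$, that is,
\[
\coth y=\frac{2\sinh y}{\cosh y-\cosh\theta}.
\]
The pair $\{y,-y\}$ is determined by $u=\cosh y$, and the equation becomes
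\begin{equation}
\label{eqquad}
u^2+u\cosh\theta-2=0 .
\end{equation}
As $\cosh^2\theta\neq1$, none of $1$, $-1$ and $\cosh\theta$ is a root, so every root gives a configuration. If $\cosh^2\theta\neq-8$, there are two simple roots. The function $W$ is harmonic in $y$, so both are saddle points. For them $\mu=1$ and $\nu=2$, and each contributes $-1$.

By Propositions~\ref{propproper},~\ref{proplimit} and~\ref{propindex}, the indices of the unmarked surfaces over any $T\in\Lambda-\cE_1$ add up to $-3$. By Lemma~\ref{lemnondeg}, a nondegenerate surface has index $\pm1$. This proves Theorem~\ref{thm2}.

Finally, choose a solution $T_h^0$ of $\cosh^2(T_h/2)=-8$. Its real part is not zero, and it is a simple zero of the discriminant of~(\ref{eqquad}). Let $\Delta$ be a small closed disk around it. Going once around $\partial\Delta$ exchanges the two roots of~(\ref{eqquad}). Fix $t>0$ small. By Proposition~\ref{proplimit}, every surface of $\cC$ over $\partial\Delta\times\{t\}$ is close to exactly one of the three configurations. By Proposition~\ref{propindex}, over a base point there is a surface $M$ close to a configuration given by a root of~(\ref{eqquad}).

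Suppose that all surfaces of $\cC$ over $\Delta\times\{t\}$ were nondegenerate. By Lemma~\ref{lemnondeg} and the implicit function theorem, $P$ would be a local homeomorphism over this disk. Being proper, it would be a trivial covering. However, the lift of $\partial\Delta$ that starts at $M$ ends at a surface close to the configuration given by the other root, so it is not closed. This contradiction proves Theorem~\ref{thm3}.

\end{document}
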